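# Blocking times and the cost of small queues for FIFO routing on the butterfly

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study greedy FIFO routing with backpressure on an $N$-input butterfly whose inputs each hold $\log_2N$ packets with random destinations. Each edge has a queue of size $q$, and each node alternates between its two queues. Large logarithmic queues give routing time $O(\log N)$. The behavior with smaller queues was left open by Maggs and Sitaraman. We prove that the time is $\Theta(\log^2N/q)$ for all $q$ between $(\log N)^{3/4+o(1)}$ and $\log N$. The upper bound holds down to $q=40\sqrt{\log_2N}$, and throughout this larger range the time is $O(\log N)$ if and only if $q=\Omega(\log N)$. The lower bound $\Omega(\log^2N/q)$ also holds for nodes with one shared queue. For smaller $q$, including large constants, we exhibit partial loads that need $\Omega(\log N\sqrt{\log q})$ steps. The order of the routing time for fixed $q$ remains open.

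## 1. Introduction

We consider a butterfly with $N=2^n$ inputs. It is *fully loaded*: each input holds $n$ packets with independent, uniformly distributed destinations. Packets move one edge per step and wait in first-in first-out (FIFO) queues of size $q$. A packet whose next queue is full stays where it is and holds up the packets behind it. We write $T$ for the number of steps needed to deliver every packet.

This is the simplest lossless way to run a multistage switch or the interconnect of a parallel computer, since it uses no priorities and no control packets. If $q$ is a large multiple of $n$, then with high probability no queue fills and $T=O(n)$. More elaborate algorithms achieve $T=O(n)$ with constant queues. A designer would therefore like to know whether plain FIFO also keeps its optimal running time when $q$ is much smaller than $n$.

We show that it does not. Our contributions are the following.

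- For nodes that alternate between two edge queues, $T\le 12n+800n^2/q$ whenever $q\ge40\sqrt n$ (Theorem 1).
- This is tight up to a constant factor for $(n^3\log n)^{1/4}\le q\le n$. Moreover, $T/n\to\infty$ whenever $40\sqrt n\le q=o(n)$ (Theorem 2).
- For every smaller $q$ above an absolute constant, loading a suitable subset of the inputs gives $T=\Omega(n\sqrt{\log q})$ (Theorem 3).
- For nodes with one shared FIFO queue, $T=\Omega(n^2/q)$ for $(n^3\log n)^{1/4}\le q\le n$ (Theorem 4).

These results leave open whether $T=O(n)$ for a fixed $q$, with a constant depending on $q$.

Section 2 defines the model. Section 3 proves the results for edge queues, Section 4 treats the shared queue, and Section 5 concludes. Three auxiliary estimates are proved in the Appendix.

### 1.1. Proof outline

Both bounds rest on one inequality for the number of steps in which a node has been blocked. A node can be blocked by a successor only after the queue between them has gone from empty to full. During that time the successor gives the queue at least half of its service. Consequently, blocked time passes backward across an edge with coefficient one. It is increased by a routing fluctuation and reduced by an amount of order $q$.

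When $q\ge40\sqrt n$, the reductions dominate on most edges, and the net increase along every path is $O(n^2/q)$. We use the inequality in two ways.

(i) A delay sequence bounds $T$ by $O(n)$ plus the blocked time met along one path. The inequality makes this blocked time telescope.

(ii) On a clock that stops while it is blocked, a node sends almost as quickly as it would with infinite queues. Thus the traffic entering a path from the side never lets up, and delays along a path with biased routing add together.

### 1.2. Relation to prior work

Randomized routing in logarithmic time goes back to Valiant [10], Aleliunas [1] and Upfal [9]. The last two introduced delay sequences. Pippenger [7] and Ranade [8] obtained logarithmic time with constant queues using specially designed protocols. Broder, Frieze and Upfal [2] developed bounded-buffer protocols for continuous arrivals.

The closest work is that of Maggs and Sitaraman [5]. They proved that every greedy protocol routes *one* random packet per input in $O(\log N)$ steps with sufficiently large constant queues. For the fully loaded butterfly they gave a different algorithm, and they left the running time of plain FIFO open, singling out constant queue size. Their lower bound for nonpredictive protocols concerns worst-case permutations. For random destinations under full load with $q=o(\log N)$, we know of no published superlogarithmic lower bound or polylogarithmic upper bound.

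We replace FIFO order by a priority order with the same queue-length law, a device explained in Leighton [4, Section 3.4]. Attaching random instructions to nodes is familiar from Diaconis and Fulton [3]. Martin [6] controls blocking in long tandem lines by sums over paths. His setting has an exact max-plus recursion, which is unavailable here because greedy nodes merge traffic.

### 1.3. Example network

The following informal calculation explains the order $n^2/q$. Let a node $w$ be fed by $v$ and $v'$, and suppose that $v'$ keeps its queue at $w$ nonempty. Suppose also that $(h+g)/2$ of the first $h$ packets of $v$ go to $w$.

When $v$ has sent $h$ packets, $w$ has forwarded at least $(h+g)/2-q$ of them, and about as many from $v'$. So $w$ has sent about $h+g-2q$ packets, and it reached the count $h$ about $g-2q$ steps before $v$ did. Along a path of $D$ such nodes, the lags add up to $D(g-2q)$.

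For $h$ of order $n$, a given path has this bias with probability $\exp(-\Theta(Dg^2/n))$. There are exponentially many disjoint paths, so $Dg^2$ can be a small multiple of $n^2$. Taking $g$ to be a large multiple of $q$ gives a total lag of order $n^2/q$.

## 2. Preliminaries

The nodes are the pairs $(i,x)$ with level $0\le i\le n$ and $x\in\{0,1\}^n$. For $i<n$, the successors of $(i,x)$ are $(i+1,x)$ and $(i+1,x')$, where $x'$ differs from $x$ only in bit $i+1$. Level $0$ contains the inputs and level $n$ the outputs. The ancestors of a node form a binary tree, and so do its descendants. Levels $0,\dots,D$ split into $2^{n-D}$ connected components, which we call *$D$-blocks*.

Each input initially holds a list of at most $n$ packets with independent uniform destinations. Outputs absorb packets at once. Every edge that does not enter an output ends in a FIFO queue of capacity $q\ge4$.

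At the start of a step, a nonempty node with no *current packet* selects one. An input takes the next packet on its list. Any other node takes the head of the queue it did not use last, or of the other queue if that one is empty. The current packet remains in its queue until it is sent. It is sent if its next queue is not full at the start of the step. Otherwise the node is *blocked* in that step. Thus in every step a node sends, is blocked, or is empty.

Time $t$ means the end of step $t$. We use the following counts, all up to time $t$:

- $J_v(t)$ is the number of packets sent by $v$.
- $A_e(t)$ is the number of packets sent along $e$.
- $B_e(t)$ is the number of steps in which the tail of $e$ is blocked with a packet bound for $e$.
- $B_v(t)$ is the sum of $B_e(t)$ over the two edges leaving $v$, and is zero at outputs.

We write $J_v(s,t)=J_v(t)-J_v(s)$, and likewise for the other counts.

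Set $L=10n$, and let $\mathcal F$ be the event that no node sends more than $L$ packets. Logarithms are natural unless indicated, and $n$ is sufficiently large. *With high probability* means with probability tending to one as $n\to\infty$, uniformly over the stated range of $q$. The letters $c,C$ denote positive absolute constants.

### 2.1. State description

When a packet becomes current, its next edge is determined by a destination bit that has not yet been examined. We may therefore give each node an independent sequence of fair *coins*, the $k$th of which chooses the edge taken by its $k$th packet. All the counts are functions of these coins.

For an edge $e$ leaving $v$, let $S_e(j,k)$ be the number of coins among $j+1,\dots,k$ that choose $e$, minus the number that do not. Then

$$
2A_e(s,t)=J_v(s,t)+S_e\bigl(J_v(s),J_v(t)\bigr).\tag{1}
$$

The *free network* has the same coins and $q=\infty$. Its counts are $J^0_v$ and $A^0_e$. We extend them to real arguments by rounding down, with value zero at negative arguments.

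## 3. Blocking time analysis

### 3.1. Transfer of blocked time across an edge

We begin with a measure of the routing fluctuations at a node $v$. Let $b=\lfloor q/4\rfloor$, and consider the walk $k\mapsto S_e(0,k)$ for either edge $e$ leaving $v$. Starting from $k=0$, place a mark each time the walk reaches distance $b$ from its value at the preceding mark. Let $M_v$ be the number of marks in $\{1,\dots,L\}$, and set

$$
X_v=bM_v-q/2.
$$

These variables are independent. If a window $(j,k]$ contains $m$ marks, then $|S_e(j,k)|\le bm+2b\le bm+q/2$. Hence every nonempty family of disjoint windows in $(0,L]$ satisfies

$$
\sum_r\bigl(S_e(j_r,k_r)-q\bigr)\le X_v.\tag{2}
$$

**Lemma 1.** *On $\mathcal F$, for every edge $e=(v,w)$ and every $t$,*

$$
B_e(t)\le\bigl(B_w(t)+X_v\bigr)^+.
$$

*Proof.* Assume $B_e(t)>0$. Group the blocked steps according to the maximal period, during which the queue of $e$ is nonempty, in which they begin. Fix one group. Let its period start at time $s$, and let $s'+1\le t$ be its last blocked step. The queue holds one packet at time $s$ and $q$ packets at time $s'$.

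The node $w$ is never empty in steps $s+1,\dots,s'$, so $J_w(s,s')=s'-s-B_w(s,s')$. No two consecutive sends of $w$ in these steps come from its other queue. Therefore

$$
A_e(s,s')\ge q-1+\tfrac12\bigl(J_w(s,s')-1\bigr).
$$

Put $\Delta=S_e(J_v(s),J_v(s'))$. By (1), the number of blocked steps in the group is at most

$$
1+s'-s-J_v(s,s')\le B_w(s,s')+\Delta-2q+4\le B_w(s,s')+\Delta-q.
$$

Different groups have disjoint time intervals and disjoint coin windows. Summing over the groups and applying (2) proves the lemma. ∎

### 3.2. Accumulation along paths

Next we iterate Lemma 1. Set $U_v=0$ at the outputs, and elsewhere define

$$
U_v=\sum_{w\text{ a successor of }v}(X_v+U_w)^+.\tag{3}
$$

For an edge $e=(v,w)$, let $u$ be the other successor of $v$, and put

$$
c_e=X_v^++(X_v+U_u)^+.\tag{4}
$$

On $\mathcal F$, backward induction gives $B_v(t)\le U_v$. Applying Lemma 1 to both edges leaving $v$ then gives

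$$
B_v(t)\le B_w(t)+c_e\qquad\text{for all }t.\tag{5}
$$

**Lemma 2.** *Let $q\ge40\sqrt n$ and $\mu=q/(16L)$. For every directed path $\pi$ with $k$ edges,*

$$
\mathrm P\Bigl(\sum_{e\in\pi}c_e\ge x\Bigr)\le2^ke^{-\mu x}.
$$

*Proof.* Put $Z_v=e^{\mu X_v}$. Lemma 8 in the Appendix gives $\mathrm EZ_v^2\le1/64$, and hence $\mathrm EZ_v\le1/8$.

The variable $X_v$ and the values of $U$ at the two successors of $v$ are independent, because the descendants of $v$ form a tree. Since $e^{y^+}\le1+e^y$, backward induction gives

$$
\mathrm Ee^{\mu U_v}\le\mathrm E(1+2Z_v)^2\le2.
$$

In the same way, $\mathrm Ee^{\mu c_e}\le\mathrm E(1+Z_v)(1+2Z_v)\le2$. Along a path, the $c_e$ depend on the coins of disjoint sets of nodes. Markov's inequality finishes the proof. ∎

### 3.3. Upper bound on the routing time

The next lemma is a delay-sequence bound in which blocked steps are kept separate. Its proof is in the Appendix.

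**Lemma 3.** *With probability at least $1-2e^{-3n}$, the event $\mathcal F$ holds, and there are an input–output path $v_0,\dots,v_n$ and times $0=t_{-1}\le t_0\le\dots\le t_{n-1}$ such that*

$$
T\le12n+\sum_{i=0}^{n-1}B_{v_i}(t_{i-1},t_i).
$$

**Theorem 1.** *Let $q\ge40\sqrt n$, and let each input hold at most $n$ packets. With probability at least $1-3e^{-2n}$,*

$$
T\le12n+800\,n^2/q.
$$

*The same bound holds for $\mathrm ET$, up to an additive $o(1)$.*

*Proof.* Since $B_{v_0}(0)=0$ and $B_{v_n}\equiv0$, inequality (5) bounds the sum in Lemma 3 as follows:

$$
\sum_{i=0}^{n-1}B_{v_i}(t_{i-1},t_i)=\sum_{i=0}^{n-1}\bigl(B_{v_i}(t_i)-B_{v_{i+1}}(t_i)\bigr)\le\sum_{i=0}^{n-1}c_{(v_i,v_{i+1})}.
$$

There are $4^n$ input–output paths. By Lemma 2, all their sums are below $5n/\mu=800n^2/q$, except with probability at most $8^ne^{-5n}\le e^{-2n}$.

A nonempty node of highest level is never blocked, so some packet moves in every step. Thus $T\le n^22^n$ always, and the bound on the mean follows. ∎

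### 3.4. Comparison with the free network

For the lower bound we need to know that a node makes good use of its unblocked steps.

**Lemma 4.** *Suppose that (5) holds, with some numbers $c_e\ge0$, on every edge of the ancestor tree of $w$. Let $\Lambda_w$ be the largest sum of these numbers along a path from an input to $w$. Then, for all $t$,*

$$
J_w(t)\ge J_w^0\bigl(t-B_w(t)-\Lambda_w\bigr).
$$

*Proof.* Equality holds at an input. We use induction on the level and, at each node, on $t$. If $w$ is blocked in step $t$, neither side changes. If $w$ sends, the left side grows by one and the right side by at most one.

Suppose that $w$ is empty in step $t$, and put $s=t-B_w(t)-\Lambda_w$. For an incoming edge $e=(v,w)$, we have $B_v(t-1)+\Lambda_v\le B_w(t)+\Lambda_w$. By induction, $J_v(t-1)\ge J_v^0(s-1)$. Both networks use the same coins, so $A_e(t-1)\ge A_e^0(s-1)$. Summing over the incoming edges,

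$$
J_w(t)=\sum_eA_e(t-1)\ge\sum_eA_e^0(s-1)\ge J_w^0(s).\qquad∎
$$

The free network runs at almost full speed. The following estimate is proved in the Appendix.

**Lemma 5.** *Let $v$ lie in a fully loaded $D$-block, and let $8(D+1)\le a\le n$. Except with probability at most $(2n)^{D+1}e^{-a^2/(96n)}$,*

$$
J_v^0(t)\ge\min(t,n)-a\qquad\text{for all real }t.
$$

### 3.5. Lower bound on the routing time

We now make the calculation of Section 1.3 rigorous. Let $D\ge1$ be an integer, and set

$$
h=\lfloor n/2\rfloor,\qquad g=\frac{n}{100\sqrt D}.
$$

We always choose $D$ so that

$$
g\ge20q\qquad\text{and}\qquad D^2\log n\le10^{-9}n.\tag{6}
$$

Consider a path $v_0,\dots,v_D$ through a fully loaded $D$-block. Let $v_i'$ be the other predecessor of $v_{i+1}$, and write $e_i=(v_i,v_{i+1})$ and $e_i'=(v_i',v_{i+1})$. We impose three conditions, each for all $i<D$.

**(H1)** $S_{e_i}(0,h)\ge g$.

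**(H2)** $S_{e_i'}(0,k)\ge-g/10$ for all $k\le n$, and $J^0_{v_i'}(t)\ge\min(t,n)-g/10$ for all $t$.

**(H3)** Inequality (5) holds on $e_i'$ and on the ancestor tree of $v_i'$, with nonnegative numbers whose sum along every path from an input ending with $e_i'$ is at most $g/10$.

**Lemma 6.** *Conditions (H1)–(H3) imply $T\ge Dg/2=n\sqrt D/200$.*

*Proof.* Let $\tau_i$ be the step in which $v_i$ sends its $h$th packet. Then $\tau_0\le T$. Suppose that $\tau=\tau_i$ is finite, and put $w=v_{i+1}$ and $J=J_w(\tau)$. Note that $\tau-B_w(\tau)\ge J$. Lemma 4, (H3) and (H2) give

$$
J_{v_i'}(\tau)\ge J^0_{v_i'}\bigl(\tau-B_w(\tau)-g/10\bigr)\ge\min(J,n)-g/5.
$$

By (1), (H1) and (H2),

$$
2A_{e_i}(\tau)\ge h+g,\qquad 2A_{e_i'}(\tau)\ge\min(J,n)-3g/10.
$$

The node $w$ holds at most $2q\le g/10$ packets. Therefore

$$
2J\ge h+\min(J,n)+g/2.
$$

Since $h+g/2\le n$, this implies $J\ge h+g/2$. A node sends at most one packet per step, so $\tau_{i+1}\le\tau_i-g/2$. Summing over $i$ proves the lemma. ∎

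**Lemma 7.** *Assume (6), and fix one path through each of $2^{\lfloor n/4\rfloor}$ fully loaded $D$-blocks. With high probability, one of these paths satisfies (H1), and the first such path also satisfies (H2).*

*Proof.* Let $s$ be the least integer that is at least $g$ and has the parity of $h$. The entropy lower bound for a binomial coefficient gives

$$
\mathrm P\bigl(S_e(0,h)=s\bigr)\ge(h+1)^{-1}e^{-s^2/h}.
$$

We have $Ds^2/h=(1+o(1))n/5000$ and $D\log n=o(n)$. So each path satisfies (H1) with probability at least $e^{-n/40}$. These events are independent, which proves the first assertion.

The selection depends only on the coins of the nodes $v_0,\dots,v_{D-1}$ of the fixed paths. Condition (H2) involves none of these coins. Put $a=g/10$. By (6), $a^2/(96n)\ge10D\log n$. Lemma 5 and the maximal form of Hoeffding's inequality bound the probability that (H2) fails by

$$
D\bigl((2n)^{D+1}+1\bigr)n^{-10D}=o(1).\qquad∎
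$$

**Theorem 2.** *Let the butterfly be fully loaded, and let $40\sqrt n\le q\le n$. With high probability,*

$$
T\ge c\,n\,\min\Bigl\{\frac nq,\Bigl(\frac q{\log n}\Bigr)^{1/3}\Bigr\}.
$$

*Proof.* Call the minimum $\kappa$. Since $T\ge n$, we may assume $\kappa\ge2000$. Take

$$
D=\lfloor(\kappa/2000)^2\rfloor.\tag{7}
$$

The inequalities $\kappa\le n/q$ and $\kappa^4\le n/\log n$ imply (6). Select a path by Lemma 7.

We verify (H3) with the numbers (4), which satisfy (5) on $\mathcal F$. Those needed in (H3) depend on the $v_i'$, on their ancestors, and on nodes reached after leaving the ancestor tree of $v_D$. A directed path that leaves this tree never returns to it, and cannot enter another $D$-block. These numbers are therefore independent of the selection.

There are fewer than $2^D$ paths to check. Since $q\ge\kappa^3\log n$,

$$
\frac{\mu g}{10}=\frac q{160000\sqrt D}\ge\frac q{80\kappa}\ge\frac{\kappa^2\log n}{80}\ge D\log n.
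$$

By Lemma 2, some sum exceeds $g/10$ with probability at most $(4/n)^D=o(1)$. Lemma 6 now gives the result. ∎

Theorems 1 and 2 together give our main conclusion.

**Corollary 1.** *On the fully loaded butterfly, the following hold both with high probability and in expectation.*

(i) *If $(n^3\log n)^{1/4}\le q\le n$, then $T=\Theta(n^2/q)$.*

(ii) *If $q=q(n)\ge40\sqrt n$, then $T=O(n)$ if and only if $q=\Omega(n)$.*

### 3.6. Smaller queues

Lemma 2 is unavailable for smaller $q$. We can still verify (H3) if the loaded blocks do not interfere with each other.

**Theorem 3.** *There is an absolute constant $q_0$ with the following property. For $q_0\le q\le40\sqrt n$, there is a set of inputs such that, if these hold $n$ packets each and the others hold none, then $T\ge c\,n\sqrt{\log q}$ with high probability.*

*Proof.* Take $D=\lfloor\frac12\log_2q\rfloor$, which satisfies (6), and put $\ell=n-\lfloor n/4\rfloor$. Load the inputs whose bits $D+1,\dots,\ell$ are zero. They fill $2^{\lfloor n/4\rfloor}$ of the $D$-blocks.

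A node at level at least $\ell$ receives $n2^{D-\ell}$ packets on average. It receives two or more with probability at most $(n2^{D-\ell})^2$. With high probability this happens at no such node, and then none of them is blocked.

A node at a level in $(D,\ell]$ receives packets along at most one edge. If it is never blocked, it never holds more than one packet, and so it blocks no predecessor. By backward induction, no node at level at least $D$ is ever blocked.

On this event and $\mathcal F$, inequality (5) remains valid below level $D$ if we start the recursion (3) with $U=0$ at level $D$. Select a path by Lemma 7. Every sum in (H3) is then at most $2\sum_uX_u^+$, where $u$ ranges over the nodes of the selected block that are below level $D$ and off the path. There are at most $D\sqrt q$ such nodes, and their coins are independent of the selection.

By (9) in the Appendix with $\theta=2/b$, we have $\mathrm P(M_u\ge k)\le e^{2L/b^2-k}$. With high probability, all these nodes therefore satisfy $M_u\le2L/b^2+2\log n$. Since $q/5\le b\le q/4$,

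$$
2\sum_uX_u^+\le\frac{200Dn}{\sqrt q}+Dq^{3/2}\log n.
$$

For large $q_0$ and $n$, the right side is at most $g/10$. Lemma 6 applies. ∎

## 4. Analysis of the shared-queue switch

We now give each intermediate node a single FIFO queue. It *refuses* packets in a step if it holds at least $q$ at the start, and otherwise accepts from both predecessors. It thus holds at most $q+1$ packets. Simultaneous arrivals are ordered without regard to their destinations. The coin description, the bound on the probability of $\mathcal F$, and Lemmas 4 and 5 are unchanged. In place of alternation we use the symmetry between two predecessors.

**Theorem 4.** *For the fully loaded butterfly with shared queues and $q\le n$, with high probability,*

$$
T\ge c\,n\,\min\Bigl\{\frac nq,\frac{q^3}{n^2\log n}\Bigr\}.
$$

*In particular, $T=\Omega(n^2/q)$ for $(n^3\log n)^{1/4}\le q\le n$.*

*Proof.* Call the minimum $\kappa$, assume $\kappa\ge2000$, and define $D$ by (7). Again $\kappa^4\le n/\log n$, so (6) holds. Put $T_*=Dg/2$. Then

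$$
q^2/n\ge n^{1/3},\qquad D+T_*/q=O\bigl(q^2/(n\log n)\bigr).\tag{8}
$$

*Step 1: an isolated tree.* Fix a path $v_0,\dots,v_D$. Run the ancestor tree of $v_D$ by itself, with every edge leaving the tree always accepting. Let $\tilde{\mathrm P}$ be the law under which the coins of $v_i$ and $v_i'$, for $i<D$, choose $v_{i+1}$ with probability $(1+\varepsilon)/2$, where $\varepsilon=4g/n\le1/25$. All other coins remain fair. We claim that the following hold with high $\tilde{\mathrm P}$-probability.

(a) No tree node sends more than $L$ packets.

(b) At tree nodes below level $D$, we have $S_e(j,k)\le q/8$ for all $j<k\le L$ and all outgoing edges $e$ other than the $e_i$ and $e_i'$.

(c) For $i<D$, both $S_{e_i}(0,h)$ and $S_{e_i'}(0,h)$ are at least $g$, and $J^0_{v_i'}(t)\ge\min(t,n)-g/10$ for all $t$.

(d) If $u,u'$ are the two predecessors of a tree node, in either order, then $B_u(s,t)+J_{u'}(s,t)\le t-s+q/8$ for all $s<t$.

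By Chernoff bounds, all nodes off the path receive at most $2n$ packets. Also, at most three quarters of the first $L$ coins of $v_i$, and of the first $2n$ coins of $v_i'$, choose $v_{i+1}$. Since $\frac34(L+2n)\le L$, induction gives (a). Hoeffding's inequality, (8) and Lemma 5 give (b) and (c).

For (d), let $w$ be the common successor. The node $u$ can be blocked only while $w$ refuses. Consider a maximal period of refusal, of length $m$. In the step before it, $w$ received a packet, so on (a) there are at most $L$ such periods. In that step each of $u,u'$ either sent or was empty. Their remaining coins are therefore unexamined when the period begins.

Let $G$ and $G'$ count the coins of $u$ and $u'$ that precede the next coin choosing $w$. They are independent and identically distributed, with $\tilde{\mathrm P}(G\ge j)\le2^{-j}$. Given the past, they are independent of $m$, because nothing passes from the ancestors of $w$ to the rest of the tree during the period.

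In the period, $u$ is blocked at most $(m-G)^+$ times and $u'$ sends at most $\min(G',m)$ packets. Its contribution to $B_u+J_{u'}$ thus exceeds its length by at most

$$
Y=\min(G',m)-\min(G,m).
$$

For part of a period, the excess is at most $G'$.

After each period we may resample the coins not yet examined by the dynamics, which does not change the law of the process. The successive $Y$ are then conditionally symmetric, with conditional moment generating function at most $e^{C\theta^2}$ for $|\theta|\le1/2$. Except with probability $CL^2e^{-cq^2/n}$, every sum of consecutive $Y$ among the first $L$ is at most $q/16$, and every corresponding $G'$ is at most $q/32$. A time interval cuts at most two periods. A union bound over the tree, using (8), proves (d).

*Step 2: the isolated tree is slow.* Assume (a)–(d), and let $(u,w)$ be an edge in the ancestor tree of some $v_i'$. Group the blocked steps of $u$ as in Lemma 1, now by nonempty periods of $w$. In the resulting interval $(s,s']$, the number of arrivals at $w$ is at least

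$$
q-2+s'-s-B_w(s,s').
$$

By (1), (b) and (d), it is at most $s'-s-B_u(s,s')+3q/16$. Hence $B_u(s,s')+1\le B_w(s,s')$. Summing over the groups gives (5) with $c_e=0$.

Define $\tau_i$ as in Lemma 6. By (d), $\tau_i-B_{v_i'}(\tau_i)\ge h-q/8$. Lemma 4 and (c) give $J_{v_i'}(\tau_i)\ge h-q/8-g/10$. Using (c) again,

$$
J_{v_{i+1}}(\tau_i)\ge h+g-q/8-g/10-(q+1)\ge h+g/2.
$$

As before, it follows that $\tau_0>T_*$.

*Step 3: a slow tree exists.* Let $\Gamma$ be the event that (a) and (b) hold and $\tau_0>T_*$ in the isolated tree. It depends only on the first $L$ coins of the tree nodes below level $D$. By the Cauchy–Schwarz inequality,

$$
\mathrm P(\Gamma)\ge\tilde{\mathrm P}(\Gamma)^2(1+\varepsilon^2)^{-2DL}\ge\tfrac14e^{-0.032n}.
$$

Fix one tree in each of the $2^{n-D}$ blocks. The corresponding events are independent, so with high probability one occurs. Select the first such tree.

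*Step 4: the rest of the network does not intervene.* Put $R=D+2+\lceil4T_*/q\rceil$. By (8), $R=o(q^2/n)$, and in particular $R<n$. Consider the nodes of the selected $D$-block outside the tree, together with the nodes at levels $D,\dots,R$ of the $R$-block containing it. Their coins are independent of the selection. By Hoeffding's inequality, with high probability they all satisfy $|S_e(j,k)|\le q/8$ for $j<k\le L$. Assume this and $\mathcal F$.

Let $w$ be a node outside the tree, at level at most $R$, that is a descendant of a tree node. By these bounds and (b), it receives at most $m+q/8$ packets in any $m$ steps. Until it is first blocked, it therefore holds at most $q/8+1$ packets. Its content grows by at most two per step. So it cannot reach $q$ packets until at least $q/4$ steps after one of its successors does.

By backward induction, such a node at level $j$ holds fewer than $q$ packets before time $(R-j)q/4$. For $j\le D+1$, this time exceeds $T_*$. No edge leaving the tree refuses a packet by then. The tree thus behaves as it does in isolation, and $T>T_*\ge cn\kappa$. ∎

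## 5. Conclusion

For FIFO edge queues with $(n^3\log n)^{1/4}\le q\le n$, the product of queue size and routing time is of order $\log^2N$. The delay is caused by a path of small routing imbalances, which backpressure adds together. Theorems 2 and 3 also show that no queue size with $q\to\infty$ and $q=o(\log N)$ guarantees logarithmic time for all loads of at most $\log_2N$ random packets per input.

The exact order below $q=(n^3\log n)^{1/4}$ remains open, as does a matching upper bound for shared queues. For constant $q$ under full load, the obstacle is that the fluctuations in Lemma 1 outweigh the slack in a queue, so our bound on blocking from neighboring branches no longer applies.

## Appendix

**Lemma 8.** *For $\theta>0$ and integers $k\ge0$,*

$$
\mathrm P(M_v\ge k)\le e^{\theta^2L/2}\bigl(2e^{-\theta b}\bigr)^k.\tag{9}
$$

*If $q\ge40\sqrt n$ and $\mu=q/(16L)$, then $\mathrm Ee^{2\mu X_v}\le1/64$.*

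*Proof.* The gaps between marks are independent copies of the exit time $\sigma$ of a simple random walk $S_k$ from $(-b,b)$. Stop the martingale $\cosh(\theta S_k)/(\cosh\theta)^k$ at $\sigma$. Since $\cosh\theta\le e^{\theta^2/2}$, we obtain $\mathrm Ee^{-\theta^2\sigma/2}\le2e^{-\theta b}$. Markov's inequality, applied to the event that $k$ gaps sum to at most $L$, gives (9).

Put $\lambda=2\mu=q/(8L)$ and $\theta=2\lambda$. We have $q^2/L\ge160$ and $b\ge q/5$, so $2e^{-\lambda b}\le1/2$. Hence

$$
\mathrm Ee^{\lambda X_v}\le e^{2\lambda^2L-\lambda q/2}\sum_{k\ge0}\bigl(2e^{-\lambda b}\bigr)^k\le2e^{-q^2/(32L)}\le2e^{-5}<1/64.\qquad∎
$$

**Proof of Lemma 3.** The *rank* of a packet is its position on its input list. Order the packets by rank, breaking ties by input. Modify the network so that a node always selects the least packet it holds. The counters of its two queues, and the rule choosing which counter to decrease, stay as before. Each selection still examines a new destination bit, so the counts have the same joint law. We work in this network.

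Suppose that a packet $P_k$ leaves a node $v_k$ of level $k$ in step $t_k$. We construct a path backward. Given $P_i,v_i,t_i$ with $i\ge1$, take the longest run of consecutive packets sent by $v_i$ that ends with $P_i$, contains no packet greater than $P_i$, and is not interrupted by an empty step. Let $P_{i-1}$ be the least packet in the run, and let it arrive from $v_{i-1}$ in step $t_{i-1}$.

The node $v_i$ is nonempty throughout the steps in $(t_{i-1},t_i]$. The run is preceded either by an empty step or by a packet greater than $P_i$. In the second case, that packet was selected before $P_{i-1}$ arrived. So, apart from that packet and $P_{i-1}$, everything sent in these steps lies in the order interval $(P_{i-1},P_i]$. These order intervals are disjoint. At the input, only packets at most $P_0$ are sent by step $t_0$.

Let $\rho_i$ be the rank of $P_i$, and set $\rho_{-1}=1$ and $t_{-1}=0$. Let $W$ count the packets that, for some $i$, pass through $v_i$ and have rank in $[\rho_{i-1},\rho_i]$. We have shown that

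$$
t_k\le2k+W+\sum_{i=0}^kB_{v_i}(t_{i-1},t_i).\tag{10}
$$

For a fixed path and fixed nondecreasing ranks, $W$ is a sum of independent indicators. On average, at most one packet of each rank passes through a given node. Thus

$$
\mathrm EW\le\rho_k+k\le2n,\tag{11}
$$

and $\mathrm P(W>10n)\le e^{2(e-1)n-10n}$.

Take $k=n-1$ and the last packet delivered. There are at most $4^n$ paths and $4^n$ nondecreasing rank sequences. So $W\le10n$ for all of them, except with probability at most $e^{-3n}$. The number of packets through a node is a sum of independent indicators with mean at most $n$. The same estimate therefore gives $\mathrm P(\mathcal F^c)\le e^{-3n}$. ∎

**Proof of Lemma 5.** Use the ordered network above with $q=\infty$, so that no node is blocked. At most $2^Dn^{D+1}$ choices of path and ranks end at $v$. Bernstein's inequality bounds the probability of each of the following failures by $e^{-a^2/(96n)}$:

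- For a given path and ranks, $W>\mathrm EW+a/4$.
- For a given $\rho\le n$, fewer than $\rho-a/4$ packets of rank at most $\rho$ pass through $v$.

There are at most $(2n)^{D+1}$ such events. Suppose that none occurs. By (10) and (11), every packet of rank at most $\rho$ that passes through $v$ has left it by time $\rho+3D+a/4$.

For $t\le n$, take $\rho=\lfloor t-3D-a/4\rfloor$. Then

$$
J_v^0(t)\ge\rho-a/4\ge t-3D-1-a/2\ge t-a,
$$

where the first inequality is trivial if $\rho\le0$. The case $t>n$ follows by monotonicity. ∎
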